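\documentclass[12pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm, esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\renewcommand{\div}{\operatorname{div}}

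\newcounter{mycount}
\newenvironment{romlist}{\begin{list}{\it \roman{mycount})}%
   {\usecounter{mycount}\labelwidth=1cm\itemsep 0pt}}{\end{list}}

\keywords{QEW, pinning, random environment, collective pinning, hysteresis}
\subjclass[2020]{35R60, 74N20, 60K35}

\title{Pinning of interfaces beyond the mean obstacle force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For the Quenched Edwards-Wilkinson equation in a Poisson field of obstacles, we show that a non-negative stationary supersolution exists at a load strictly larger than the mean force of the obstacles. This holds in every dimension and for obstacles of either sign, so that in particular media with zero mean pin the interface. For weak obstacles, we prove that the excess of the critical load over the mean force has the order predicted by the theory of collective pinning for one-dimensional interfaces and, up to a logarithmic factor, for two-dimensional ones.
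\end{abstract}
\maketitle

\section{Introduction}
Domain walls, phase boundaries and dislocation lines move through materials that contain impurities. One part of the resistance they meet is the spatial average of the force that the impurities exert. The rest comes from the ability of an elastic interface to settle in favorable positions, and it is this part that causes hysteresis. A basic question is whether the second part is always present, and how large it is.

We study this question for the Quenched Edwards-Wilkinson (QEW) model. The interface is the graph of a function $u(\cdot,t)$ on $\R^n$, $n\ge1$, which solves
\begin{equation}\label{eq:QEW}
\partial_t u=\Delta u+f(x,u)+F,\qquad u(\cdot,0)=0.
\end{equation}
Here $F$ is a constant load and $f$ is a random field of obstacles, specified in Conditions~\ref{cond:shape} and~\ref{cond:dist}. A \emph{supersolution} is a continuous function $v$ with $\Delta v+f(x,v)+F\le0$ in the sense of distributions or, equivalently, in the viscosity sense. A non-negative supersolution is a barrier for~\eqref{eq:QEW}, and if one exists the interface is said to be pinned. The critical load is
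$$
F_c:=\sup\{F:\text{a.s.\ there is a non-negative supersolution on $\R^n$}\}.
$$

Equation~\eqref{eq:QEW} is formally the gradient flow of the energy with density $\frac12|\nabla u|^2-\int_0^u(f(x,y)+F)\,dy$. Let $\bar F:=-\E f(0,0)$ be the mean obstacle force. If $F>\bar F$, the energy of a flat interface decreases without bound as it is moved upwards. Pinning at such a load can therefore only come from metastable states.

For periodic media, pinning was studied by Dirr and Yip~\cite{DY06}. Dirr, Dondl and Scheutzow~\cite{DDS11} proved that $F_c>0$ for Poisson obstacles which all oppose the motion. In that case $\bar F>0$, and their construction uses a sparse selection of the obstacles and discards the others. Dondl, Jesenko and Scheutzow~\cite{DJS21} allowed obstacles of both signs when $n=1$ and the obstacles have sufficiently small diameter, so that a supersolution can avoid all those of the wrong sign. In~\cite{DJS22} they showed that $F_c=\infty$ for sufficiently heavy-tailed strengths. Depinning at large loads is treated in~\cite{CDL10,DS12,BT15,DS17}, and a recent account of the subject is given in~\cite[Section~2]{FI26}.

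The physics literature predicts more. If $f$ is replaced by $\eps f$, the theory of collective pinning~\cite{Lab70,LO79,BA84} says that $F_c(\eps)-\eps\bar F$ is of order $\eps^{4/(4-n)}$ for $n\le3$. For Gaussian media, an upper bound was derived in~\cite{FLRT18} by counting equilibria. For $n>4$ the same theory predicts that weak disorder causes no hysteresis, while Cao, D\'emery and Rosso~\cite{CDR18} argue from a mean-field model that rare defects always produce some.

The goal of this article is to prove that
$$
F_c>\bar F
$$
in every dimension, for obstacles of either sign and of any size (Theorem~\ref{thm:pinning}), and that for small $\eps$
\begin{align*}
c\,\eps^{4/3}\le F_c(\eps)-\eps\bar F&\le C\eps^{4/3}&&\text{if $n=1$},\\
c\,\eps^{2}\le F_c(\eps)-\eps\bar F&\le C\eps^{2}|\log\eps|^4&&\text{if $n=2$}
\end{align*}
(Theorems~\ref{thm:weak} and~\ref{thm:upper}). The last upper bound holds for all $n\ge2$. Hence $F_c(\eps)/\eps\to\bar F$ in every dimension, and $\bar F$ is the best lower bound that depends only on the mean. We do not obtain the predicted order for $n=3$.

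To see the difficulty, note that no obstacle can be discarded if the full mean force is to be used. We therefore let the interface itself find the supersolution, and we keep track of the energy. At load $\bar F+\beta$, the work done per unit of swept volume is $\beta$ on average. On the other hand, the medium ahead of the interface is independent of its past, and from time to time it contains a region which the interface can cross only by dissipating a fixed amount of energy. For small $\beta$ the work cannot pay for this. However, such a region acts only on an interface that is not too steep. We control the slope by weighting the energy with $e^{\beta u}$, which charges the squared slope to every unit of swept volume.

The gluing of local supersolutions by Lipschitz percolation is taken from~\cite{DDS11}. Exponentially weighted energies are a familiar tool for traveling fronts, see~\cite{MN08}, where the weight depends on a space variable. The change of variables used for Theorem~\ref{thm:weak} is in the spirit of the paracontrolled treatment of the parabolic Anderson model~\cite{GIP15}, and the proof of Theorem~\ref{thm:upper} develops the counting arguments of~\cite{CDL10,DS17}.

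Section~\ref{sec:construction} contains the construction of supersolutions, Section~\ref{sec:upper} the upper bounds, and Section~\ref{sec:conclusion} some open questions.

\section{Construction of a supersolution}\label{sec:construction}
The obstacle field is
$$
f(x,y)=\sum_i f_i\,\phi(x-x_i,y-y_i),\qquad (x,y)\in\R^n\times\R,
$$
and is subject to two conditions.
\begin{condition}[Obstacle shape]\label{cond:shape}
The function $\phi\in C_c^\infty(\R^{n+1})$ is non-positive and not identically zero.
\end{condition}
\begin{condition}[Obstacle distribution]\label{cond:dist}
The centers $(x_i,y_i)$ form a Poisson process on $\R^{n+1}$ with intensity $\lambda>0$. The strengths $f_i$ are real, iid and independent of the centers. They are not a.s.\ zero, and $\E e^{s|f_1|}<\infty$ for some $s>0$.
\end{condition}
Thus $\bar F=\lambda\,\E f_1\int|\phi|$. After rescaling $x$ and $y$ by a common factor, we may assume that $\phi$ is supported in $(-\frac12,\frac12)^{n+1}$.

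We use the following percolation result. For independent sites it is~\cite[Theorem~1]{DDGHS10}, and the dependent case follows by the domination theorem of~\cite{LSS97}.
\begin{theorem}[Lipschitz percolation]\label{thm:perc}
For $n,d\in\N$ there is $p_0<1$ with the following property. Suppose that each site of $\Z^{n+1}$ is open with probability at least $p_0$, and that the states of any two sets of sites at distance greater than $d$ are independent. Then a.s.\ there is $\Lambda\colon\Z^n\to\N$ such that all sites $(k,\Lambda(k))$ are open and $|\Lambda(k)-\Lambda(k')|\le\|k-k'\|_1$.
\end{theorem}

Our first result is the following.
\begin{theorem}[Pinning beyond the mean force]\label{thm:pinning}
Let $n\ge1$ and assume Conditions~\ref{cond:shape} and~\ref{cond:dist}. Then there is $F^*>\bar F$ such that a.s.\ there is a continuous $v\colon\R^n\to[0,\infty)$ with $\Delta v+f(x,v)+F^*\le0$.
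\end{theorem}
The proof begins with a reduction to a finite box.

\begin{definition}[Local supersolution]
Given $\ell,h\ge1$, a local supersolution is a supersolution $v\ge-h$, continuous on $[-2\ell,2\ell]^n$, with $v\le h$ on $[-\frac\ell2,\frac\ell2]^n$ and $v>(2n+1)h$ on the boundary of $[-2\ell,2\ell]^n$.
\end{definition}

\begin{proposition}[Gluing]\label{prop:glue}
There is $p_0(n)<1$ with the following property. If a local supersolution for the load $F$ exists on an event of probability at least $p_0$ which is determined by the obstacles centered in $[-3\ell,3\ell]^n\times[-h,(2n+4)h]$, then $F_c\ge F$.
\end{proposition}
\begin{proof}
Call $(k,j)$ open if the event translated by $(\ell k,hj)$ occurs. The range of dependence is bounded in terms of $n$, so Theorem~\ref{thm:perc} applies. Let $v_k\ge0$ be the local supersolution belonging to $(k,\Lambda(k))$, extended by $+\infty$, and put $v=\min_kv_k$. A boundary point of the domain of $v_k$ lies in the inner cube of some $k'$ with $\|k-k'\|_1\le2n$. There $v_{k'}\le(\Lambda(k)+2n+1)h<v_k$. Hence $v$ is locally a minimum of finitely many supersolutions, and so it is a supersolution.
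\end{proof}

We construct local supersolutions on a large torus, for a class of equations that is also wide enough for weak obstacles. All scales are tied to one large integer $\rho$:
\begin{gather*}
\beta=1/\rho,\qquad N=6\rho^2,\qquad h=(2n+1)\rho\log\rho,\\
R=(\log\rho)^{1/(n+4)},\qquad K=R^{1/(100n)}.
\end{gather*}
Let $\T=(\R/N\Z)^n$. A \emph{cell} is a pair $a=(z,j)\in(\Z/N\Z)^n\times\Z$, and its \emph{box} is $\square_a=Q_z\times(j-4,j+4)$, where $Q_z=z+(-4,4)^n$. The cells carry independent random data $\omega_a$. For functions $A,\xi$ and an $\R^{n+1}$-valued field $X$ on $\T\times\R$, put
\begin{align*}
\cL&=\tfrac12A(x,u)|\nabla u|^2+X(x,u)\cdot(\nabla u,-1),\\
\cN[u]&=\div(A(x,u)\nabla u)-\tfrac12\partial_yA(x,u)|\nabla u|^2+(\div X+\xi)(x,u).
\end{align*}
Then $-\cN[u]$ is the first variation of $\int(\cL-\int_0^u\xi\,dy)\,dx$. For Theorem~\ref{thm:pinning} only the case $A=1$, $X=0$ is needed.

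\begin{condition}[Local medium]\label{cond:medium}
The random fields $A,X,\xi$ are smooth, and the following holds.
\begin{romlist}
\item $\frac12\le A\le2$. The fields $A,X$ and their derivatives at a point depend only on the cells whose boxes contain that point.
\item $\xi=\sum_a\xi_a$, where $\xi_a$ is smooth, depends only on $\omega_a$, has mean zero at every point and is supported in $\square_a$.
\item There are $M_a\ge1+\|\xi_a\|_\infty$, depending only on $\omega_a$, such that $\E e^{M_a/K}\le2$ and $|X|^2\le M:=\sum_aM_a1_{\square_a}$.
\item There are events $H_a\subset\{M_a\le K\}$, depending only on $\omega_a$, with $\P(H_a)\ge e^{-K}$, such that $\xi\ge1/K$ at a point whenever $H_a$ occurs for all boxes containing it.
\end{romlist}
\end{condition}

\begin{proposition}[Confinement]\label{prop:confine}
Assume Condition~\ref{cond:medium} with $\rho\ge\rho_0(n)$. On an event of probability at least $1-C/\rho$, determined by the cells whose boxes meet $\T\times[0,h]$, there is a smooth $w\colon\T\to[0,h-1]$ with $\cN[w]+\beta\le0$.
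\end{proposition}
Until this proposition is proved, $\rho$ is large and the constants $C,c>0$ depend only on $n$.

\begin{definition}[Monotone evolution]
Fix a smooth $\vartheta\colon\R\to[0,1]$ with $\vartheta=1$ on $(-\infty,0]$ and $\vartheta=0$ on $[1,\infty)$. Multiply $X$ and all $\xi_a$ by $\vartheta(y-h+1)$, keeping their names. Put
$$
B=1+\max_x|\div X+\xi|(x,0),\qquad b(y)=\beta\vartheta(y-h+1)+B\vartheta(By),
$$
and let $u$ solve $\partial_tu=\cN[u]+b(u)$ on $\T$ with $u(\cdot,0)=0$.
\end{definition}
The cutoff affects Condition~\ref{cond:medium} only in that {\it iv)} is lost above height $h-1$. The constant $h$ is a stationary solution, and $\partial_tu>0$ at time zero. By the maximum principle and the regularity theory for quasilinear parabolic equations~\cite[Chapter~V]{LSU68}, $u$ is smooth, $\partial_tu>0$ for all times, and $u(\cdot,t)$ converges in $C^2$ to a stationary solution $w=u(\cdot,\infty)\le h$. It suffices to show that $w\le h-1$ with high probability.

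Let $\cA_{s,t}=\{(x,y):u(x,s)<y<u(x,t)\}$ and $\cA=\cA_{0,\infty}$. On $\cA$ we define the velocity $V$ and the slope $p$ by $V(x,u)=\partial_tu$ and $p(x,u)=\nabla u$.

\begin{proposition}[Properties of the evolution]\label{prop:basic}\leavevmode
\begin{romlist}
\item Let $O\subset\T$ be open, $y_0\in\R$ and $\tau=\inf\{t:\sup_Ou(\cdot,t)>y_0\}$. Then $\tau$ and $(u(\cdot,t))_{t\le\tau}$ do not depend on the cells whose boxes lie in $O\times(y_0,\infty)$. In particular, neither does the event $\{\sup_Ow>y_0\}$.
\item For locally Lipschitz $\zeta(x,y)$ and $0\le s<t\le\infty$,
\begin{multline}\label{eq:energy}
\int_{\cA_{s,t}}\Big(\zeta V+A\,\nabla_x\zeta\cdot p+\tfrac12A\,\partial_y\zeta\,|p|^2+\nabla\zeta\cdot X\Big)\\
+\Big[\int_\T\zeta(x,u)\,\cL\,dx\Big]_s^t=\int_{\cA_{s,t}}\zeta\,(\xi+b).
\end{multline}
Moreover $\frac18|\nabla u|^2-3M\le\cL\le2|\nabla u|^2+3M$.
\item Let $k,r,M_0\ge1$ and $t\le\infty$. If $M\le M_0+(y-k)/r^2$ whenever $x\in B_r(x_1)$ and $k\le y\le u(x,t)$, then
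$$
u(x_1,t)-k\le C\fint_{B_r(x_1)}(u(\cdot,t)-k)_++CM_0r^2.
$$
\end{romlist}
\end{proposition}
\begin{proof}
{\it i)} If $y_0<0$ then $\tau=0$. Otherwise take two media which differ only in such cells. They have the same $B$. As long as one of the two solutions stays at or below $y_0$ on $O$, it also solves the equation of the other, and the claim follows from uniqueness.

{\it ii)} Multiply the equation by $\zeta(x,u)\partial_tu$, integrate by parts, and substitute $dy=\partial_tu\,dt$. Then apply the divergence theorem to $\zeta X$ on $\cA_{s,t}$. The bounds on $\cL$ follow from $|X|^2\le M$ and $M\ge1$.

{\it iii)} Put $v=(u(\cdot,t)-k)_+$ and $\hat v=\max\{v,M_0r^2\}$. In the region considered, $|\xi|+b\le M\le2\hat v/r^2$ and $|X|\le2\hat v/r$. Use~\eqref{eq:energy} with $s=0$ and $\zeta=\chi(x)^2(y-k)_+^m$, where $m\ge1$ and $\chi\in C_c^\infty(B_r(x_1))$. The two terms containing $p$ add up to at least $-C|\nabla\chi|^2(y-k)_+^{m+1}$. We obtain
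$$
\int\chi^2\hat v^m|\nabla\hat v|^2\le\int\chi^2v^m|\nabla v|^2\le C\int\big(|\nabla\chi|^2+r^{-2}\chi^2\big)\hat v^{m+2}.
$$
These are the inequalities of Moser's iteration~\cite[Sections~8.5, 8.6]{GT01}. The iteration, with the usual interpolation to lower the exponent, gives $\hat v(x_1)\le C\fint_{B_r(x_1)}\hat v$.
\end{proof}

\begin{definition}[Weighted quantities]
Let $g(y)=e^{\beta y}$ and $G=\rho g$, so that $G'=g$. Put
\begin{align*}
\cV&=\int_\T G(w),&\cS&=\int_\T g(w)|\nabla w|^2,\\
\cD&=\int_\cA gV,&\cP&=\int_\cA g\,(|p|^2+M).
\end{align*}
Let $k_z$ be the largest integer $j$ with $\sup_{Q_z}w>j-4$, and put
$$
g_z=g(k_z),\qquad e_z=\fint_{Q_z}\big(G(k_z)-G(w)\big),\qquad\cE=\sum_ze_z.
$$
\end{definition}
Thus $\cV$ measures the swept volume, $\cD$ the dissipation, and $\cE$ the cells that have been reached but not passed. We have $k_z\ge w+3$ on $Q_z$, and neighboring cubes $Q_z$, $Q_{z'}$ overlap. Hence, for neighbors $z,z'$,
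\begin{equation}\label{eq:ez}
g_z\le2e_z,\qquad|G(k_z)-G(k_{z'})|\le C(e_z+e_{z'}),\qquad\sum_zG(k_z)=\cE+\cV.
\end{equation}

\begin{proposition}[Available work]\label{prop:work}
We have
$$
\E[\cD+\beta\cP+\cS+\cE]\le CK^4\beta\,\E\cV.
$$
\end{proposition}
\begin{proof}
Let $\eta\in(0,1)$ be a small constant, fixed below in terms of $n$. Put $m=K\log(2K/\eta)$ and
$$
Y_z(k)=\sup_{i\le k+1}\sum_{j=i}^k\big((M_{z,j}-m)_+-\eta\big),\qquad Y_z=Y_z(k_z).
$$
Since $\E e^{(M_a-m)_+/K}\le1+\eta/K\le e^{\eta/K}$, the maximal inequality for positive supermartingales gives $\P(Y_z(k)>t)\le e^{-t/K}$. Let $\cE'=\cE+\sum_zg_zY_z$.

\emph{Step 1: the energy balance.} Identity~\eqref{eq:energy} with $\zeta=g$, $s=0$ and $t=\infty$ gives
\begin{equation}\label{eq:balance}
c(\cD+\beta\cP+\cS)\le\int_\cA g\xi+C\beta\int_\cA gM+C\int_\T\big((gM)(x,w)+M(x,0)\big).
\end{equation}
Only boxes $\square_{z,j}$ with $j\le k_z$ meet $\cA$ or the graph of $w$. By Proposition~\ref{prop:basic}\,{\it i)}, the event $\{j\le k_z\}$ is independent of $\omega_{z,j}$. Therefore $\beta\int_\cA gM$ has expectation at most $CK\E\sum_zg_z$. The same bound holds for $\int M(x,0)$, since $g_z\ge1$. Next,
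$$
\int_\cA g\xi=\sum_{z,j}1_{\{j\le k_z\}}\int_{\{y>0\}}g\xi_{z,j}-\sum_z\sum_{j\le k_z}\int_{\{y\ge w\}}g\xi_{z,j},
$$
and the first sum has expectation zero for the same reason. The second sum and $\int(gM)(x,w)$ are both bounded in absolute value by
$$
C\sum_z\int_{Q_z}\sum_{w(x)-4<j\le k_z}g(j)M_{z,j}\,dx\le C\sum_z(me_z+g_zY_z).
$$
Here we summed by parts, using $\sum_{j=i}^{k_z}M_{z,j}\le(m+1)(k_z-i+1)+Y_z$ and the monotonicity of $g$. Altogether,
\begin{equation}\label{eq:step1}
\E[\cD+\beta\cP+\cS]\le Cm\,\E\cE'<\infty.
\end{equation}

\emph{Step 2: a bound on $e_z$.} Let $W$ be the mean of $G(w)$ over $Q_z$, and put $k=1+\max\{G^{-1}(W),k_z-\rho\}$. Then $k\ge1$, $g_z\le3g(k)$ and $e_z\le g_z(k_z-k+1)$. We apply Proposition~\ref{prop:basic}\,{\it iii)} with $r=1$ at a maximum point $x_1$ of $w$ in $\overline{Q_z}$. By the Poincar\'e inequality,
$$
g_z\int_{B_1(x_1)}(w-k)_+\le3\int_{B_1(x_1)}(G(w)-W)_+\le C\int_{z+(-5,5)^n}g(w)|\nabla w|.
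$$
The cells $(z',j)$ which enter $M_0$ satisfy $\|z'-z\|_\infty\le9$, $k_{z'}\ge k$ and $k-4<j\le k_{z'}$. For them, $M_{z',j}\le m+\eta(k_{z'}-k+5)+Y_{z'}$. Also $g_z\le3g_{z'}$ and
$$
g_z(k_{z'}-k)\le3\big(G(k_{z'})-G(k)\big)\le3\big(G(k_{z'})-G(k_z)+e_z\big).
$$
Summing over $z$ and using~\eqref{eq:ez}, we get, with $C$ independent of $\eta$,
\begin{equation}\label{eq:step2}
\cE\le C\int_\T g(w)|\nabla w|+Cm\sum_zg_z+C\eta\,\cE+C\sum_zg_zY_z.
\end{equation}

\emph{Step 3: a bound on $Y_z$.} This is a greedy path estimate, compare~\cite{CGGK93}. Let $l=\lceil\log^2\rho\rceil$. The variables $Y_z(k)$ are independent for distinct $z$, and $\E e^{Y_z(k)/2K}\le2$. Also $\sum_{j\in\Z}e^{-\eta|j|/2K}\le CK/\eta$. A union bound shows that, outside an event of probability $\rho^Ce^{-l}$,
$$
\sum_{i=1}^lY_{z_i}(j_i)\le C_\eta K^2l+\eta\sum_{i<l}|j_{i+1}-j_i|
$$
for all rows $z_1,\dots,z_l$ of consecutive sites in the first coordinate direction and all integers $j_i\in[0,h+4]$. We deduce that
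$$
\sum_{i=1}^lg_{z_i}Y_{z_i}\le C_\eta K^2\sum_{i=1}^lg_{z_i}+C\eta\sum_{i<l}|G(k_{z_{i+1}})-G(k_{z_i})|.
$$
Indeed, if all $k_{z_i}$ are within $\rho$ of each other, the weights are comparable. If not, the last sum is at least $\frac\rho2\max_ig_{z_i}$, while constant sequences $j_i$ show that $Y_{z_i}\le C_\eta K^2l$. Summing over all rows and using~\eqref{eq:ez} yields
$$
\sum_zg_zY_z\le C_\eta K^2\sum_zg_z+C\eta\,\cE.
$$

We insert this in~\eqref{eq:step2} and fix $\eta$ so small that the terms $C\eta\,\cE$ can be absorbed. Since $\sum_zg_z=\beta(\cE+\cV)$ and $K^2\beta$ is small, we arrive at
$$
\cE'\le CK^2\beta\cV+C(\beta\cV\cS)^{1/2}
$$
outside the exceptional event. As $\E[\cE'^2]\le\rho^C$, that event contributes at most $1\le\beta\cV$ to $\E\cE'$. Now use~\eqref{eq:step1}, the bound $m\le K^2$ and Young's inequality.
\end{proof}

We now show that the interface cannot advance without dissipation. For $x_0\in\T$ and real $k\ge1$, write $B_r=B_r(x_0)$ and let
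$$
\tau=\inf\{t:\sup_{B_{2R}}u(\cdot,t)>k+R^2\},\qquad v=(u(\cdot,\tau)-k)_+.
$$
If $\tau<\infty$, then $\sup_{B_{2R}}v=R^2$. Let $\cZ$ be the set of cells whose boxes meet $B_R\times[k+R^2+8,k+2R^2]$, and let $\cH=\bigcap_{a\in\cZ}H_a$. Then $\P(\cH)\ge e^{-R^{n+3}}$. We will use the three bounds
\begin{align}
&M_{z,j}\le K^2\Big(1+\frac{(j-k)_+}{R^2}\Big)\quad\text{if $\square_{z,j}$ meets $B_{4R}\times[k,\infty)$},\label{eq:R1}\\
&\fint_{B_{4R}}Z^2\le R^{1/2},\quad\text{where }Z(x)=\sup_{s\ge0}\,(1+s)^{-3/4}\Big|\int_k^{k+s}\xi\,dy\Big|,\label{eq:R2}\\
&\fint_{B_{4R}}\cM^2\le R,\quad\text{where }\cM(x)=\sup_{s>0}\frac1s\int_k^{k+s}(|p|+|X|)1_\cA\,dy.\label{eq:R3}
\end{align}

\begin{definition}[Flat arrival]
Let $\cF$ be the event that $\tau<\infty$, that~\eqref{eq:R1} holds for the cells outside $\cZ$, and that
$$
\fint_{B_R}|\nabla v|^2\le R^{15/8},\qquad\fint_{B_R}(R^2-v)\le R^2K^{-7}.
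$$
We call $(x_0,k)$ passed if $w\ge k+3R^2$ on $B_R$ outside a set of measure less than one.
\end{definition}
By Proposition~\ref{prop:basic}\,{\it i)}, the events $\cF$ and $\cH$ are independent.

\begin{proposition}[Forced dissipation]\label{prop:diss}\leavevmode
\begin{romlist}
\item If $\tau<\infty$ and~\eqref{eq:R1}--\eqref{eq:R3} hold, then $\cF$ occurs.
\item If $\cF$ and $\cH$ occur and $(x_0,k)$ is passed, then
$$
\int_{\cA\cap(B_R\times[k,k+2R^2])}V+\int_{B_R\cap\{k\le w\le k+2R^2\}}|\nabla w|^2\ge1.
$$
\end{romlist}
\end{proposition}
\begin{proof}
{\it i)} Let $\chi=(1-|x-x_0|^2/(16R^2))_+^2$, so that $|\nabla\chi|\le C\chi^{1/2}/R$. Write $\|\cdot\|$ for the $L^2$-norm and $\bar v$ for the mean of $v$ with respect to the probability measure proportional to $\chi\,dx$. Use~\eqref{eq:energy} on $[0,\tau]$ with $\zeta=\chi\min\{1,(y-k)_+/\delta\}$, drop the non-negative terms containing $V$ and $|p|^2$, and let $\delta\to0$. With~\eqref{eq:R1} this gives
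$$
\int\chi|\nabla v|^2\le C\int\chi\Big(Z(1+v)^{3/4}+\beta v+K^2\Big(1+\frac v{R^2}\Big)\Big)+C\int|\nabla\chi|\cM v.
$$
By~\eqref{eq:R2}, \eqref{eq:R3} and H\"older's inequality, $\|\nabla v\|^2\le CR^{-1/4}(R^2+\|v\|)$. The weighted Poincar\'e inequality says that $\|v-\bar v\|\le CR\|\nabla v\|$. Since $v\le R^2$ on $B_{2R}$, we also have $\|v\|\le R^2+C\|v-\bar v\|$. Together these yield
$$
\|v-\bar v\|\le CR^{15/8},\qquad\|\nabla v\|^2\le CR^{7/4},\qquad\bar v\le2R^2.
$$
Now apply Proposition~\ref{prop:basic}\,{\it iii)} at a point of $\overline{B_{2R}}$ where $v=R^2$, at the level $k+\bar v$, with $r=RK^{-5}$ and $M_0=CK^2$. We get
$$
R^2-\bar v\le CK^{5n/2}R^{15/8}+CR^2K^{-8}\le CR^2K^{-8}.
$$
Both bounds in the definition of $\cF$ follow.

{\it ii)} Let $\kappa=c_0/K$ with a small constant $c_0$, and put
$$
\gamma=u(\cdot,\tau)+\kappa\,(1-|x-x_0|^2/R^2)_+\,v,\qquad\zeta=(\gamma(x)-y)_+.
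$$
The lens $\Gamma=\{u(x,\tau)<y<\gamma(x)\}$ lies in $B_R\times[k,k+2R^2]$. It lies below height $h-1$, because $(x_0,k)$ is passed. On $\overline\Gamma$ we have $M\le CK^2$ and $\zeta\le\kappa R^2$, and on $\Gamma$ we have $|\nabla\gamma|\le2|\nabla v|+2\kappa R$. Use~\eqref{eq:energy} on $[\tau,\infty]$. Since $A(\nabla\gamma\cdot p-\frac12|p|^2)\le|\nabla\gamma|^2$, the slope $p$ drops out, and
\begin{equation}\label{eq:lens}
\int_{\Gamma\cap\cA}\zeta V+2\int_\T\zeta(x,w)|\nabla w|^2\ge\int_{\Gamma\cap\cA}\zeta\xi-2\int_\Gamma|\nabla\gamma|^2-CK^2R^{n+2}.
\end{equation}
On $\cF$ we have $\int_\Gamma\zeta\ge c\kappa^2R^{n+4}$, and the part of $\Gamma$ outside $\cA$ contributes at most $R^4$ to this integral. On $\cH$ we have $\xi\ge1/K$ in $\Gamma$ above height $k+R^2+8$. The rest of $\Gamma$ has volume at most $\int_{B_R}(R^2+8-v)\le CR^{n+2}K^{-7}$. Therefore
\begin{align*}
\int_{\Gamma\cap\cA}\zeta\xi&\ge c\,c_0^2K^{-3}R^{n+4}-R^4-CK^{-6}R^{n+4},\\
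\int_\Gamma|\nabla\gamma|^2&\le Cc_0^3K^{-3}R^{n+4}+CR^{n+4-1/8}.
\end{align*}
For small $c_0$ and large $R$, the right side of~\eqref{eq:lens} exceeds $2R^2$. As $\zeta\le R^2$, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:confine}]
We count the pairs $(x_0,k)\in\T\times[1,\infty)$ with the measure $\nu=g(k)\,dx_0\,dk$, and regard $\cF$ and $\cH$ as random sets of such pairs. Put
$$
w^*(x_0)=\sup_{B_{5R}}w+8,\qquad\Theta(x_0)=\int_{B_R}\big(G(w^*(x_0))-G(w(x)-3R^2)\big)\,dx.
$$
Using~\eqref{eq:ez} along chains of at most $CR$ neighboring sites, we find that $\int_\T\Theta\le R^C\cE$. This has two consequences. First, $\int_\T G(w^*)\le\cV+R^C\cE$. Second, suppose that $\tau<\infty$ and that $(x_0,k)$ is not passed. Then $k<w^*(x_0)$ and $|B_R\cap\{w-3R^2<k\}|\ge1$. By Fubini's theorem, these pairs have measure at most $\int\Theta\le R^C\cE$.

The pairs with $w(x_0)>k+R^2$ have measure at least $\frac12\cV-2\rho N^n$, and for them $\tau<\infty$. We remove those for which one of~\eqref{eq:R1}--\eqref{eq:R3} fails.

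Kolmogorov's maximal inequality on dyadic ranges of $s$ gives $\E Z^2\le CK^2$. So the probability that~\eqref{eq:R1} or~\eqref{eq:R2} fails is at most
$$
CR^{n+2}e^{-K}+CK^2R^{-1/2}\le R^{-1/4}.
$$
These two bounds involve only boxes inside $B_{5R}\times(k-8,\infty)$. By Proposition~\ref{prop:basic}\,{\it i)} they are independent of the event $\{w^*(x_0)>k\}$. Hence they remove an expected measure of at most $R^{-1/4}\E[\cV+R^C\cE]$.

Since $g$ is increasing, $g(k)^{1/2}\cM$ is dominated by the maximal function in $y$ of $g^{1/2}(|p|+|X|)1_\cA$. By the Hardy-Littlewood inequality, \eqref{eq:R3} fails on a set of measure at most $C\cP/R$. Propositions~\ref{prop:diss}\,{\it i)} and~\ref{prop:work} now show that
$$
\E\nu(\cF)\ge\tfrac14\E\cV-2\rho N^n.
$$

On the other hand, the independence of $\cF$ and $\cH$, Proposition~\ref{prop:diss}\,{\it ii)}, Fubini's theorem and Proposition~\ref{prop:work} give
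$$
e^{-R^{n+3}}\E\nu(\cF)\le\E\nu(\cF\cap\cH)\le R^C\,\E[\cD+\cS+\cE]\le R^C\beta\,\E\cV.
$$
Because $\beta=e^{-R^{n+4}}$ and $\E\cV<\infty$, the last two displays imply $\E\cV\le C\rho N^n$. By~\eqref{eq:ez}, $G(\max w)\le\cE+\cV$, and so $\E e^{\beta\max w}\le CN^n=C\rho^{2n}$. Since $e^{\beta h}=\rho^{2n+1}$, we conclude that $\P(\max w>h-1)\le C/\rho$.
\end{proof}

It remains to transfer the obstacle field to the torus. From here on, constants may also depend on $\phi$, $\lambda$ and the law of $f_1$.

\begin{definition}[Rescaling]\label{def:rescale}
Fix a smooth $\sigma_0\colon\R^n\to[0,2n+2]$ which vanishes on $[-\frac12,\frac12]^n$ and equals $2n+2$ outside $[-1,1]^n$. Put $\sigma(x)=h\sigma_0(x/\rho^2)$ on $\T=[-3\rho^2,3\rho^2)^n$. Given $L\ge1$, let $f^{\rm per}$ be the periodic field generated by the obstacles with $x_i/L\in[-3\rho^2,3\rho^2)^n$, and put
$$
\mathsf f(x,y)=L^{n/2}(f^{\rm per}+\bar F)(Lx,y+\sigma(x)).
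$$
The datum $\omega_a$ consists of the obstacles with $(x_i/L,y_i-\sigma(x_i/L))\in a+[0,1)^{n+1}$. Their contribution to $\mathsf f$, minus its mean, is denoted by $\mathsf f_a$.
\end{definition}
The sheared centers again form a Poisson process, and $\mathsf f=\sum_a\mathsf f_a$. For large $\rho$, the derivatives of $\sigma$ are small and $|\Delta\sigma|\le\beta/4$. Suppose that
\begin{equation}\label{eq:goal}
-1\le u\le h\quad\text{and}\quad\Delta u+\mathsf f(x,u)+\beta/2\le0\quad\text{on $\T$}.
\end{equation}
Then $(u+\sigma)(\cdot/L)$ is a local supersolution with $\ell=L\rho^2$ for the field $\eps f$ and the load $\eps\bar F+\beta/(4L^2)$, where $\eps=L^{n/2-2}$.

\begin{proof}[Proof of Theorem~\ref{thm:pinning}]
Take $L=1$, $A=1$, $X=0$, $\xi_a=\mathsf f_a$ and $M_a=1+\|\xi_a\|_\infty$. Parts {\it i)}--{\it iii)} of Condition~\ref{cond:medium} hold for large $\rho$.

If $\bar F>0$, let $H_a$ be the event that the cell contains no obstacle. Then $\xi=\bar F$ at the points in {\it iv)}. If $\bar F\le0$, then $f_1$ lies with positive probability in some compact interval $I\subset(-\infty,0)$. Divide the cell into $m^{n+1}$ congruent cubes, and let $H_a$ be the event that each of them contains exactly one obstacle, with strength in $I$. Since $\phi\le0$ is negative on some ball, we get $\xi\ge1$ at the points in {\it iv)} if $m$ is a large constant.

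In both cases $\P(H_a)\ge c$, and $M_a\le C$ on $H_a$, uniformly in $\rho$. So {\it iv)} holds for large $\rho$ as well. Proposition~\ref{prop:confine} provides~\eqref{eq:goal} with probability tending to one, and Proposition~\ref{prop:glue} gives $F_c\ge\bar F+\beta/4$.
\end{proof}

\begin{corollary}[Positive strengths]\label{cor:positive}
In the setting of~\cite{DDS11}, where the strengths are positive and no moment is assumed, the interface is pinned for every $F<\lambda\,\E f_1\int|\phi|$. In particular, $F_c=\infty$ if $\E f_1=\infty$.
\end{corollary}
\begin{proof}
Replacing $f_i$ by $\min\{f_i,m\}$ increases $f$. Apply Theorem~\ref{thm:pinning} and let $m\to\infty$. In~\cite{DDS11} the centers are restricted to an upper half-space. This makes no difference, since by stationarity there is a.s.\ a supersolution above any given height.
\end{proof}
The condition for $F_c=\infty$ in~\cite{DJS22} is $\limsup_{t\to\infty}t^{1/2+1/n}\P(f_1\ge t)=\infty$. For $n\ge2$ it is strictly stronger than $\E f_1=\infty$.

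We now turn to weak obstacles, and write $F_c(\eps)$ for the critical load of the field $\eps f$.
\begin{theorem}[Collective pinning]\label{thm:weak}
Let $n\in\{1,2\}$ and assume Conditions~\ref{cond:shape} and~\ref{cond:dist}. There is $c>0$ such that $F_c(\eps)\ge\eps\bar F+c\,\eps^{4/(4-n)}$ for all small $\eps>0$.
\end{theorem}
Here we take $L=\eps^{-2/(4-n)}$ in Definition~\ref{def:rescale}. It suffices to obtain~\eqref{eq:goal} with high probability for one fixed $\rho$ and all large $L$. As $L\to\infty$, the field $\mathsf f$ becomes a white noise in $x$. For $n=2$ such a noise just fails to be the divergence of a bounded field, so we first remove its small scales by a change of the vertical variable.

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Let $\iota=1/100$, and let $J$ be the least integer with $2^{\iota J}\ge\log^2\rho$. We take $\rho$ large, and then $L$ large in terms of $\rho$. All convolutions are in $x$.

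\emph{Step 1: decomposition into scales.} Let $\varphi$ be a smooth radial probability density supported in $B_{1/4}(0)$, and let $\varphi_t=2^{tn}\varphi(2^t\cdot)$. Then $\varphi_{j+1}-\varphi_j=-\Delta\Phi_j$, where $\Phi_j=2^{j(n-2)}\Phi(2^j\cdot)$ with $\Phi\in C_c^\infty$ supported in the same ball. With $j_*=\lfloor\log_2L\rfloor$, put
$$
\xi_a=\varphi*\mathsf f_a,\qquad\psi_j=\Phi_j*\mathsf f\quad(0\le j<j_*),\qquad\psi_{j_*}=\sum_{j\ge j_*}\Phi_j*\mathsf f.
$$
Then $\mathsf f=\xi-\sum_j\Delta_x\psi_j$.

Each derivative $\partial_x^\mu\partial_y^k\psi_j(x,y)$ is a centered Poisson sum over $C(L/2^j)^n$ points on average, with terms bounded by $C|f_i|L^{-n/2}2^{j(n-2+|\mu|)}$. (For $j=j_*$, put the derivatives on $\mathsf f$.) Since $n\le2$, Bernstein's inequality bounds its $L^m(\P)$-norm by
\begin{equation}\label{eq:moments}
C2^{j(|\mu|-1)}\big(\sqrt m+m(2^j/L)^{n/2}\big).
\end{equation}
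By the Sobolev inequality, the same bound holds for the supremum over a box of width $2^{-j}$ and height one. It also holds for the contribution of a single cell, and with $j=0$ for $\xi$ and $\xi_a$. Hence, with probability tending to one as $\rho\to\infty$, we have on $\T\times[-2,h+2]$
\begin{equation}\label{eq:good1}
|\xi|\le2^{\iota J},\qquad|\partial_x^\mu\partial_y^k\psi_j|\le2^{j(|\mu|-1)+\iota\max\{j,J\}}\quad(|\mu|\le2,\ k\le1).
\end{equation}

\emph{Step 2: products.} We claim that, again with probability tending to one, for all $i\le j$ with $j\ge J$ we can write
\begin{gather}
\nabla_x\psi_i\cdot\nabla_x\psi_j=c_{ij}(x)+P_{ij}+\div_x\Xi_{ij},\label{eq:good2}\\
|P_{ij}|\le C2^{-j/10},\qquad|\partial_y\Xi_{ij}|\le C2^{-j/5},\qquad|\partial_y\div_x\Xi_{ij}|\le C2^{2\iota j}.\nonumber
\end{gather}
If $i\le j/2$, take $c_{ij}=0$, $\Xi_{ij}=\psi_j\nabla_x\psi_i$ and $P_{ij}=-\psi_j\Delta_x\psi_i$, and use~\eqref{eq:good1}.

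If $i>j/2$, let $c_{ij}$ be the expectation of the product, which does not depend on $y$, and let $\Pi$ be the centered product. Put $P_{ij}=\varphi_{j/4}*\Pi$. We have $\delta_0-\varphi_{j/4}=\div\mathsf k$ for a kernel $\mathsf k$ supported in $B_{2^{-j/4}}(0)$ with $\|\mathsf k\|_{L^1}\le C2^{-j/4}$. Put $\Xi_{ij}=\mathsf k*\Pi$. The bounds on $\Xi_{ij}$ follow from~\eqref{eq:good1}. The field $\Pi$ has range of dependence $C2^{-j/2}$ in $x$, and by~\eqref{eq:moments} it and its $y$-derivatives have $L^m(\P)$-norm at most $Cm^2$. By the Marcinkiewicz-Zygmund and Sobolev inequalities, the supremum of $|P_{ij}|$ over a box of width $2^{-j/4}$ and height one has $L^m(\P)$-norm at most $Cm^{5/2}2^{-j/8}$. It therefore exceeds $2^{-j/10}$ with probability at most $C\exp(-c2^{\iota j})$, and a union bound proves the claim.

\emph{Step 3: change of variables.} Assume~\eqref{eq:good1} and~\eqref{eq:good2}, and define
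$$
U^J(x,y)=y,\qquad U^{j+1}=U^j+\psi_j(x,U^j),\qquad U=U^{j_*+1}.
$$
By induction, for $y\in[-1,h+1]$,
$$
|U-U^j|\le C2^{-j+\iota j},\qquad|\partial_yU^j-1|\le C2^{-J+\iota J},\qquad|\nabla_xU^j|\le C2^{\iota j}.
$$
Let $q=\sum_{j<J}\nabla_x\psi_j$ and $q'=\sum_{j\ge J}\nabla_x\psi_j$. Then $r:=\nabla_xU-q'(x,U)$ satisfies
$$
r=\sum_{j\ge J}\Big(\partial_y\psi_j(x,U^j)\nabla_xU^j+\nabla_x\psi_j(x,U^j)-\nabla_x\psi_j(x,U)\Big),
$$
so that $|r|\le C2^{-J+2\iota J}\le1$.

The expression $-\Delta u-\mathsf f(x,u)$ is the first variation of the Lagrangian $\frac12|\nabla u|^2-(q+q')(x,u)\cdot\nabla u-\int_0^u\xi\,dy$. For $u=U(x,w)$ this Lagrangian equals
\begin{multline*}
\tfrac12(\partial_yU)^2|\nabla w|^2+\partial_yU\,(r-q)\cdot\nabla w+\tfrac12|r|^2-r\cdot q\\
-\int_w^U\xi\,dy-\big(q\cdot q'+\tfrac12|q'|^2\big)-\int_0^w\xi\,dy,
\end{multline*}
where $q$ and $q'$ are evaluated at $(x,U)$. The integral $\int_w^U\xi$ is bounded by one. The bracket is a sum of products as in~\eqref{eq:good2}, with coefficients $1$ or $\frac12$. For each of them,
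\begin{multline*}
(\div_x\Xi_{ij})(x,U)=\div\big[\Xi_{ij}(x,U^j(x,w(x)))\big]\\
-\partial_y\Xi_{ij}(x,U^j)\cdot(\nabla_xU^j+\partial_yU^j\,\nabla w)+\mathsf e_{ij}(x,w),
\end{multline*}
where $\mathsf e_{ij}=(\div_x\Xi_{ij})(x,U)-(\div_x\Xi_{ij})(x,U^j)=O(2^{-j+3\iota j})$. Total divergences and the functions $c_{ij}(x)$ do not affect the first variation, so we drop them. The remaining coefficients are $O(2^{-j/10})$ and can be summed over $i\le j$. What is left is $\cL-\int_0^w\xi\,dy$, with
$$
A=(\partial_yU)^2\in[\tfrac34,\tfrac54],\qquad|X|\le C\big(1+|q(x,U)|\big).
$$
Consequently $\cN[w]=\partial_yU\,(\Delta u+\mathsf f(x,u))$. If $w$ is as in Proposition~\ref{prop:confine}, then $u$ satisfies~\eqref{eq:goal}.

\emph{Step 4: verification of Condition~\ref{cond:medium}.} Let $q_a$ be the contribution of the cell $a$ to $q$, and put
$$
M_a=C\big(1+\|\xi_a\|_\infty+\min\{\|q_a\|_\infty^2,\rho\}\big).
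$$
For large $L$, \eqref{eq:moments} gives $\P(\|q_a\|_\infty>t)\le CJ2^{nJ}e^{-ct^2/J^2}$ for $t\le\rho^{1/2}$. Hence $\E e^{M_a/(CJ^3)}\le2$, and $J^3=O((\log\log\rho)^3)$ is much smaller than $K$. Also, with probability tending to one, $\|q_a\|_\infty^2\le\rho$ for all boxes meeting $\T\times[-2,h+2]$. Call the intersection of this event with~\eqref{eq:good1} and~\eqref{eq:good2} good. On it, $|X|^2\le M$ for $y\in[-1,h+1]$, with room to spare.

We define $A$ and $X$ for every realization and every $y$ by the formulas of Step~3, with pointwise smooth truncations. These keep $|U^{j+1}-U^j|\le2^{-j/2}$, $\frac12\le A\le2$ and $|X|^2\le M$, and are inactive for $y\in[-1,h+1]$ on the good event. The values at a point then involve only obstacles within distance $2$ in the maximum norm. So parts {\it i)}--{\it iii)} hold.

As $L\to\infty$, the central limit theorem shows that $\xi_a$ converges in law, in the uniform norm, to a non-zero multiple of the $(n+1)$-dimensional convolution of $\Psi$ with white noise on the unit cube of $a$. Here $\Psi(x,y)=\varphi(x)\int\phi(x',y)\,dx'$. Let $\Psi_a$ be the convolution of $\Psi$ with the indicator function of that cube, multiplied by $2/\int\phi$. Then $\sum_a\Psi_a=2$, and $\Psi_a$ lies in the support of the limit law. For large $\rho$ and $L$, the events
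$$
H_a=\{\|\xi_a-\Psi_a\|_\infty<8^{-n-1}\}\cap\{M_a\le K\}
$$
thus have probability at least $c$, and they satisfy {\it iv)}.

Propositions~\ref{prop:confine} and~\ref{prop:glue} now give $F_c(\eps)\ge\eps\bar F+\beta/(4L^2)$, with $\beta$ independent of $\eps$.
\end{proof}

\section{Non-existence of supersolutions}\label{sec:upper}
The next theorem shows how close the preceding lower bounds are to the truth.
\begin{theorem}[Upper bound for weak obstacles]\label{thm:upper}
Assume Conditions~\ref{cond:shape} and~\ref{cond:dist}. For all small $\eps>0$,
$$
F_c(\eps)\le\eps\bar F+\begin{cases}C\eps^{4/3}&\text{if $n=1$},\\C\eps^2|\log\eps|^4&\text{if $n\ge2$}.\end{cases}
$$
\end{theorem}
We first estimate the force near one given surface, and then count surfaces. In this section $N$ is a large integer, $Q=(0,N)^n$, and $L$ is the largest power of two not exceeding $c_0\eps^{-2/3}$ if $n=1$, or $c_0\eps^{-1}|\log\eps|^{-2}$ if $n\ge2$.

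\begin{proposition}[Splitting of the force]\label{prop:split}
For every $\eta\in(0,1)$ there is $c_0>0$ such that the following holds for small $\eps$. For each deterministic $\hat u\in C^1(\overline Q)$, the field $\xi(x,y)=\eps L^2(f+\bar F)(Lx,\hat u(x)+y)$ can be written as $\div_x\Xi+r$, where
$$
|\Xi|+|\partial_y\Xi|\le C\eta,\qquad|r(x,y)|\le Y(x)+C\eta|y|,\qquad\E\exp\int_QY\le e^{CN^n}.
$$
The constant $C$ does not depend on $\eta$, $\eps$, $N$ or $\hat u$.
\end{proposition}
\begin{proof}
For $s=1,2,4,\dots,L$, let $E_s$ average in $x$ over the dyadic cubes of side $1/s$, and let $E_{2L}$ be the identity. Then $\xi=E_1\xi+\sum_s\xi_s$ with $\xi_s=(E_{2s}-E_s)\xi$. Put $a_s=\eps L^{2-n/2}s^{n/2}$. For $k\in\Z$ and a dyadic cube $P$ of side $1/s$, put
$$
H_{s,k}(x)=a_s^{-1}\sup_{|y-k|\le1}(|\xi_s|+|\partial_y\xi_s|),\qquad H_{P,k}=\Big(\fint_PH_{s,k}^{2n}\Big)^{1/(2n)}.
$$
By the Bernstein and Sobolev inequalities, both variables satisfy $\E e^{cH}\le C$.

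Let $\theta_s=s^{-1/4}$ if $n=1$ and $\theta_s=1/|\log\eps|$ if $n\ge2$, so that $\sum_s\theta_s\le C$. Let $t_s=\eta\theta_ss/a_s$. If $n=1$, then $t_s\ge\eta c_0^{-3/2}s^{1/4}$. If $n\ge2$, then $t_s\ge\eta c_0^{-1}|\log\eps|$. In both cases $t_s\ge T\log(2s)$, where $T$ is as large as we wish if $c_0$ is small. Call $(P,k)$ good if $H_{P,k}\le t_s$, and bad otherwise.

The function $\xi_s(\cdot,y)$ has mean zero on $P$. The Bogovskii operator $\mathcal B_P$ is a linear right inverse of the divergence on such functions, with values in $W^{1,2n}_0(P)$, and $\|\mathcal B_P\psi\|_\infty\le Cs^{-1}(\fint_P|\psi|^{2n})^{1/(2n)}$. Take a smooth partition of unity $\chi(y-k)$ with $\chi$ supported in $(-1,1)$, and put
$$
\Xi=\sum_s\sum_{(P,k)\text{ good}}\chi(y-k)\,\mathcal B_P\xi_s(\cdot,y).
$$
Then $|\Xi|+|\partial_y\Xi|\le C\sum_sa_st_s/s\le C\eta$. The part of $\xi_s$ that is left over is bounded by $\eta\theta_s(Y_s(x)+|y|)$, where for $x\in P$
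$$
Y_s(x)=\sup_k\Big(1_{\{(P,k)\text{ bad}\}}\frac{sH_{s,k}(x)}{t_s}-(|k|-1)_+\Big)_+.
$$
For any fixed $C_1$ and large $T$, H\"older's inequality gives
\begin{align*}
\E e^{C_1s^{-n}Y_s(x)}-1&\le\sum_k\E\Big[e^{C_1H_{s,k}/t_s};\ (P,k)\text{ bad},\ H_{s,k}>\frac{|k|-1}s\Big]\\
&\le C\sum_ke^{-ct_s-c|k|/s}\le Cs^{-n}.
\end{align*}
We treat $E_1\xi$ as one more term with $s=1$ in which all pairs are bad, and the final bound holds for it too. The restrictions of $Y_s$ to cubes that do not touch are independent. By H\"older's inequality over $2^n$ classes of cubes and Jensen's inequality in each cube, $\E\exp(2^{-n}C_1\int_QY_s)\le e^{CN^n}$. With $Y=\eta\sum_s\theta_sY_s$, the claim follows by convexity.
\end{proof}

For a distribution $S$ on $Q$, put
$$
\|S\|_*=\inf\Big\{\Big(\fint_Q|S_1|^2\Big)^{1/2}+\fint_Q|S_2|:S=\div S_1+S_2\Big\}.
$$
\begin{proposition}[Counting surfaces]\label{prop:net}
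For $\Lambda>0$, the set of $u\in C^1(\overline Q)$ with zero boundary values and $\|\Delta u\|_*\le\Lambda$ has a subset of at most $e^{CN^n}$ elements $\hat u$ such that each $u$ in the set satisfies $\fint_Q(|u-\hat u|+|\nabla(u-\hat u)|)\le C\Lambda$ for one of them.
\end{proposition}
\begin{proof}
We may take $\Lambda=1$, and we extend $u$ periodically by odd reflection. Write $u=u_1+u_2$ with $\Delta u_1=\div S_1$ and $\Delta u_2=S_2$. On the unit cube, $N^{-1}u_1(N\cdot)$ is bounded in $H^1$ and $N^{-2}u_2(N\cdot)$ is bounded in the Besov space $B^2_{1,\infty}$. For $s>0$, a bounded subset of $B^s_{1,\infty}$ can be covered by $\exp(C\delta^{-n/s})$ balls of radius $\delta$ in $L^1$, see~\cite[Section~3.3]{ET96}. Taking $(s,\delta)=(1,N^{-1})$ and $(2,N^{-2})$, we obtain a subset of the required size with $\fint|u-\hat u|\le C$. Finally, $\fint|\nabla v|\le C(\fint|v|+\|\Delta v\|_*)$ for $v=u-\hat u$. This holds because $\nabla(1-\Delta)^{-1}$ is bounded on $L^1$ and $\nabla(1-\Delta)^{-1}\div$ is bounded on $L^2$.
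\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $F=\eps\bar F+\delta L^{-2}$. We fix a small $\eta$ and a large $\delta$ below, independently of $\eps$. After rescaling $x$ by $L$, consider
$$
-\Delta u=\eps L^2(f+\bar F)(Lx,u)+\delta\quad\text{in $Q$},\qquad u=0\quad\text{on $\partial Q$}.
$$
With probability tending to one as $N\to\infty$, the right side is bounded by $N$ for $|u|\le N^3$. Let $u_0\le0$ solve $\Delta u_0=N$ with zero boundary values. Monotone iteration from $u_0$ then yields a solution $u\in C^1(\overline Q)$ with $|\Delta u|\le N$, which lies below every non-negative supersolution.

By Proposition~\ref{prop:split} and a union bound, with probability tending to one we have $\fint_QY\le C$ for all $\hat u$ provided by Proposition~\ref{prop:net} with $\Lambda\in\{1,2,4,\dots\}$, $\Lambda\le2N$. Take the least such $\Lambda$ with $\|\Delta u\|_*\le\Lambda$, a corresponding $\hat u$, and $v=u-\hat u$. Then $-\Delta u=S+\delta$, where
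$$
S=\xi(x,v)=\div[\Xi(x,v)]-\partial_y\Xi(x,v)\cdot\nabla v+r(x,v).
$$
Hence $\|S\|_*\le C+C\eta\Lambda$, while $\Lambda\le1+2\delta+2\|S\|_*$ by minimality. For small $\eta$ and large $\delta$, this forces $\Lambda\le5\delta$ and $\|S\|_*\le\frac12(2/\pi)^n\delta$. Testing the equation with $\psi=\prod_i\sin(\pi x_i/N)$ gives
$$
\frac{n\pi^2}{N^2}\fint_Q\psi u\ge(2/\pi)^n\delta-\|S\|_*\ge\tfrac12(2/\pi)^n\delta.
$$
Elliptic estimates give $(\fint|u|^m)^{1/m}\le CN^2\Lambda$ for some $m>1$. Therefore $u\ge cN^2$ on a fraction $c$ of $Q$.

It follows that for each large $N$ there is a point $x_N$ with $\P(u(x_N)\ge cN^2)\ge c/2$. By stationarity, there is an event of probability at least $c/2$ on which every non-negative supersolution is at least $cN^2$ at the origin. With positive probability infinitely many of these events occur, and then there is no non-negative supersolution. Thus $F_c(\eps)\le\eps\bar F+\delta L^{-2}$.
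\end{proof}

\section{Conclusions}\label{sec:conclusion}
In the QEW model, a Poisson field of obstacles with exponentially integrable strengths always resists a load larger than its mean force. Theorem~\ref{thm:pinning} also applies to the reflected field $-f(x,-y)$. Hence the interface is held in both directions for all loads in an interval around $\bar F$, and hysteresis is present in every dimension. For $n>4$ this agrees with the picture proposed in~\cite{CDR18}. A similar statement cannot be expected for curvature flow in general, where the interface can wrap around strong obstacles and, in the plane, the critical load stays bounded even if they are impenetrable~\cite{CDO22}.

Several questions remain open. For $n=3$ the predicted order of $F_c(\eps)-\eps\bar F$ is $\eps^4$, whereas we only show that this difference is positive and at most $C\eps^2|\log\eps|^4$. For $n=2$, we expect that the logarithm in the upper bound can be removed. Finally, for positive strengths with finite mean but no exponential moment, Corollary~\ref{cor:positive} gives $F_c\ge\bar F$, and we have not proved that the inequality is strict.

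\end{document}
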